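# Fine Selmer groups over $\mathbb Z_p$-extensions: unconditional torsion and pseudo-nullity after a finite base change

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lim proved that if the dual fine Selmer group of an abelian variety is torsion over the cyclotomic $\mathbb Z_p$-extension, then it is torsion over all but finitely many $\mathbb Z_p$-extensions inside a $\mathbb Z_p^2$-extension containing the cyclotomic one. We show that the exceptional $\mathbb Z_p$-extensions always form a finite union of linear subspaces. Our main result removes the hypothesis after a finite base change. For every abelian variety and every prime $p$, the exceptional subspaces can be given arbitrarily large codimension, and the $\mu$-invariant vanishes outside them. Over the same field, the Coates–Sujatha pseudo-nullity conjecture holds for the compositum of all $\mathbb Z_p$-extensions. The method also shows that every number field has a finite extension satisfying Greenberg's generalized conjecture at $p$.

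## 1. Introduction

Fix a prime $p$. For a number field $F$, let $F^{\rm cyc}$ be its cyclotomic $\mathbb Z_p$-extension and $\widetilde F$ the compositum of all its $\mathbb Z_p$-extensions.

A *multiple $\mathbb Z_p$-extension* is a $\mathbb Z_p^e$-extension $M/F$ with $e\ge1$. Its *codimension* is the $\mathbb Z_p$-rank of $\operatorname{Gal}(\widetilde F/M)$. The $\mathbb Z_p$-extensions of $F$ are the points of the projective space of $\operatorname{Hom}(\operatorname{Gal}(\widetilde F/F),\mathbb Q_p)$, and the multiple ones are its nonempty linear subspaces. A *finite $p$-extension* is a finite extension whose Galois closure has $p$-power degree.

For an abelian variety $A/F$, let $R(A/L)$ be the $p$-primary fine Selmer group over $L$, and let $Y(A/L)$ be its Pontryagin dual. Let $X(L)$ be the Galois group of the maximal unramified abelian pro-$p$ extension of $L$. We are concerned with three conjectures.

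* **Conjecture Y** (see [L2]). $Y(A/L)$ is torsion over $\mathbb Z_p[[\operatorname{Gal}(L/F)]]$ for every $\mathbb Z_p$-extension $L/F$.
* **Conjecture B** ([CS], in the form used in [L2]). $Y(A/N)$ is pseudo-null for every $p$-adic Lie extension $N/F$ of dimension at least $2$ that contains $F^{\rm cyc}$ and is ramified at finitely many primes.
* **Greenberg's generalized conjecture** [Gr, Conjecture 3.5]. $X(\widetilde F)$ is pseudo-null.

Over a commutative Iwasawa algebra, pseudo-null means that the annihilator has height at least $2$.

### Previous results

Conjecture Y holds when $R(A/F)$ is finite [L1]. By Kato [Ka], it holds over $F^{\rm cyc}$ when $A$ is an elliptic curve over $\mathbb Q$ and $F/\mathbb Q$ is abelian. Other cases come from complex multiplication, from Heegner points, or from the vanishing of a classical $\mu$-invariant; see [CS] and [L2, §3]. The general result is the following, for odd $p$.

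**Theorem** (Lim [L2, Theorem 1.2]). *Let $L_\infty/F$ be a $\mathbb Z_p^2$-extension containing $F^{\rm cyc}$. If $Y(A/F^{\rm cyc})$ is torsion, then $Y(A/L)$ is torsion for all but finitely many $\mathbb Z_p$-extensions $L\subset L_\infty$.*

Later work bounds the number of exceptions in the analogous statement for classical Selmer groups [KMS, GHKL, L3], and studies how the Iwasawa invariants vary with the $\mathbb Z_p$-extension [KM, AABG]. These results also start from a torsion hypothesis. To my knowledge, it was not known that an arbitrary abelian variety satisfies Conjecture Y for even one $\mathbb Z_p$-extension of one number field.

Conjecture B is known in special families and numerical examples; see [LP] and the survey in [KNS, §1]. Greenberg's generalized conjecture is known for special fields, under conditions on class numbers, Iwasawa invariants or cup products [Mc, MS, Sh, Fj, Ng].

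### New results

The first theorem holds over the given field.

**Theorem A.** *Let $A$ be an abelian variety over a number field $F$. There is a finite, possibly empty, family of multiple $\mathbb Z_p$-extensions $M_1,\dots,M_k$ of $F$ with the following property. For every multiple $\mathbb Z_p$-extension $L/F$, the module $Y(A/L)$ fails to be torsion if and only if $L\subset M_i$ for some $i$.*

This contains Lim's theorem. His hypothesis says that the point $F^{\rm cyc}$ lies in no $M_i$, so a line through that point meets each $M_i$ at most once.

The main theorem has no hypothesis on $A$, $F$ or $p$.

**Theorem B.** *Let $A$ be an abelian variety over a number field $F$, and let $d\ge2$. There exist a finite $p$-extension $F'$ of $F_0=F(A[p],\mu_{2p})$, a $\mathbb Z_p^d$-extension $\mathcal L/F'$, and a finite family of multiple $\mathbb Z_p$-extensions $M_i/F'$, each of codimension at least $d$, with the following properties.*

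1. *If a $\mathbb Z_p$-extension $L/F'$ lies in no $M_i$, then $Y(A/L)$ is finitely generated over $\mathbb Z_p$. Thus Conjecture Y holds for $L$, with $\mu$-invariant zero.*
2. *Let $L_\infty/F'$ be a $\mathbb Z_p^2$-extension that contains $F'^{\rm cyc}$ and lies in none of the finitely many proper subfields $M_iF'^{\rm cyc}$ of $\widetilde{F'}$. Then $Y(A/L)$ is finitely generated over $\mathbb Z_p$ for **every** non-cyclotomic $\mathbb Z_p$-extension $L\subset L_\infty$.*
3. *$Y(A/\mathcal L)$ is finitely generated over $\mathbb Z_p$. For every multiple $\mathbb Z_p$-extension $N/F'$ containing $\mathcal L$, the annihilator of $Y(A/N)$ has height at least $d$. In particular, Conjecture B holds for $\widetilde{F'}/F'$.*
4. *$Y(A/N)$ is pseudo-null for every extension $N/F'$ that contains $\mathcal L$, is unramified outside $p$ and the bad primes of $A$, and has a torsion-free pro-$p$ $p$-adic Lie group as Galois group. For odd $p$, an example is $N=\mathcal L(A[p^\infty])$.*
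5. *For every finite $p$-extension $F''/F'$, assertion (1) holds over $F''$ with a finite family of exceptional extensions of positive codimension. In particular this holds for the Galois closure of $F'/F$.*

The degree of the base change is bounded explicitly. Let $S$ be a finite set of primes of $F_0$ that generates the $p$-part of the class group and contains the primes above $p$, the bad primes of $A$, and some prime not above $p$. With $s=|S|$, one can take
$$[F':F_0]<2p^2s(s+d+2).$$

**Theorem C.** *Let $F$ be a number field and let $d\ge2$. There is a finite $p$-extension $F'$ of $F(\mu_{2p})$ such that the annihilator of $X(\widetilde{F'})$ has height at least $d$. In particular, $F'$ satisfies Greenberg's generalized conjecture at $p$. Moreover, the classical $\mu$-invariant vanishes for all $\mathbb Z_p$-extensions of $F'$ outside a finite union of linear subspaces of codimension at least $d$.*

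Theorems B and C do not prove these conjectures over the original field, and they make no assertion about the cyclotomic $\mathbb Z_p$-extension itself.

### Method

We bound fine Selmer groups and class groups by a group $Z(L)$ with exact Galois descent. We first enlarge the base field while keeping its $S$-class number prime to $p$. We then build an elementary abelian $p$-extension of large rank in which $Z$ does not grow. A subextension of degree $p$ absorbs all the tame ramification. Over that field, a dimension count shows that part of the remaining extension is the first layer of a $\mathbb Z_p^d$-extension. The group $Z$ then stays constant in the whole tower.

Several ideas have predecessors. The linearity principle behind Theorem A goes back to Babaĭcev [Ba] and Monsky [Mo]. Propagating stability from the first layer is Fukuda's idea [Fu]. Enlarging a field while keeping class groups fixed, so as to gain units, appears in Ozaki's work [Oz]. Cup products were used to prove pseudo-nullity in [MS, Sh]. Standard facts from Galois cohomology and class field theory are in [NSW].

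## 2. A group with exact descent

Let $k$ be a number field and $\Sigma$ a finite set of finite primes of $k$ containing those above $p$. Let $k_\Sigma$ be the maximal extension unramified outside $\Sigma$ and infinity. For $k\subset L\subset k_\Sigma$, put $\mathcal G_L=\operatorname{Gal}(k_\Sigma/L)$.

Let $W$ be a discrete $p$-primary $\mathcal G_k$-module. For $L/k$ finite, put
$$R'_\Sigma(L,W)=\ker\Big(H^1(\mathcal G_L,W)\to\bigoplus_{v\mid p}H^1(L_v,W)\Big).$$
For infinite $L$, take the direct limit. The limit is again the group of classes trivial at every place above $p$. Indeed, the places above $p$ at which a given class is nontrivial form an inverse system of finite sets, and if the limit is empty then one of the sets is empty.

Suppose $A/k$ has good reduction outside $\Sigma$. Then $R(A/L)$ is the subgroup of $R'_\Sigma(L,A[p^\infty])$ of classes that are also trivial at the other places above $\Sigma$ and at infinity. It does not depend on $\Sigma$ [LM, Lemma 4.1].

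Let $\Omega$ be the profinite set of places of $k_\Sigma$ above $p$. Let $C(W)$ be the module of locally constant functions $\Omega\to W$, with $(gf)(\omega)=g\,f(g^{-1}\omega)$. It contains $W$ as the constant functions. Define
$$Z_\Sigma(L,W)=\big(C(W)/W\big)^{\mathcal G_L},\qquad Z_\Sigma(L)=Z_\Sigma(L,\mathbb F_p).$$
We omit $\Sigma$ when it is clear. Nothing changes if $k$ is replaced by a finite extension inside $k_\Sigma$ and $\Sigma$ by the primes above it.

**Lemma 2.1.** *Let $k\subset L\subset N\subset k_\Sigma$.*

(a) *$Z(L,W)\subset Z(N,W)$. If $N/L$ is Galois, then $Z(N,W)^{\operatorname{Gal}(N/L)}=Z(L,W)$.*

(b) *There is an exact sequence*
$$0\to W^{\mathcal G_L}\to C(W)^{\mathcal G_L}\to Z(L,W)\to R'(L,W)\to0.$$

(c) *If $N/L$ is Galois with pro-$p$ group $H$, and $Z(L,W[p])$ is finite, then $Z(N,W)^\vee$ is finitely generated over $\mathbb Z_p[[H]]$.*

*Proof.* Part (a) is immediate.

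For (b), take cohomology of $0\to W\to C(W)\to C(W)/W\to0$. If $L/k$ is finite, then $C(W)$ is the direct sum, over the places $v\mid p$ of $L$, of the modules coinduced from decomposition groups $\mathcal D_v\subset\mathcal G_L$. By Shapiro's lemma, the map $H^1(\mathcal G_L,W)\to H^1(\mathcal G_L,C(W))$ is restriction to $\bigoplus_v H^1(\mathcal D_v,W)$. Inflation from $\mathcal D_v$ to the absolute Galois group of $L_v$ is injective on $H^1$, so the kernel is $R'(L,W)$. The general case follows by direct limits.

For (c), as an abelian group $C(W)/W$ is the group of functions vanishing at a chosen point of $\Omega$. Hence its $p$-torsion is $C(W[p])/W[p]$, and so $Z(N,W)^H[p]=Z(L,W[p])$. Apply Nakayama's lemma for compact modules. ∎

By (b), $Y(A/L)$ is a subquotient of $Z(L,A[p^\infty])^\vee$. Also by (b),
$$\dim Z(L)=\#\{\text{places of }L\text{ above }p\}-1+\dim R'(L,\mathbb F_p),\tag{2.1}$$
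where both sides may be infinite.

**Lemma 2.2.** *Let $L/k$ be a multiple $\mathbb Z_p$-extension with group $\Gamma$, and let $W=A[p^\infty]$. Then $Y(A/L)$ and $Z(L,W)^\vee$ are finitely generated $\mathbb Z_p[[\Gamma]]$-modules of the same rank.*

*Proof.* The group $Z(k,W[p])$ is finite by Lemma 2.1(b), so finite generation follows from Lemma 2.1(c).

For a place $v$ of $k$, choose $w\mid v$ in $L$, with decomposition group $\Gamma_v$. Put $J^i_v=\operatorname{Coind}_{\Gamma_v}^\Gamma H^i(L_w,W)$. The kernel of the surjection $Z(L,W)\to R'(L,W)$ is a quotient of $\bigoplus_{v\mid p}J_v^0$. The quotient $R'(L,W)/R(A/L)$ embeds in a finite sum of modules $J^1_v$ with $v\nmid p$.

In each of these cases, $H^i(L_w,W)^\vee$ is finitely generated over $\mathbb Z_p$. If $\Gamma_v\neq1$, then $\Gamma_v$ is infinite, so this module is $\mathbb Z_p[[\Gamma_v]]$-torsion. If $\Gamma_v=1$, the module is finite: $A(k_v)$ has finite torsion for $v\mid p$, and $H^1(k_v,W)$ is finite for $v\nmid p$. So the duals of all these $J^i_v$ are torsion over $\mathbb Z_p[[\Gamma]]$. ∎

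## 3. The exceptional set is a finite union of linear subspaces

Let $G\cong\mathbb Z_p^m$ with $m\geq 1$, and let $\mathbb P$ be the projective space of $\operatorname{Hom}(G,\mathbb Q_p)$. Nonempty linear subspaces $U\subset\mathbb P$ correspond to nontrivial torsion-free quotients $G_U$ of $G$. Let $\mathfrak o$ be $\mathbb Z_p$ or $\mathbb F_p$. For an ideal $I\subset\mathfrak o[[G]]$, let $V(I)$ be the set of points $x\in\mathbb P$ such that $I$ maps to zero in $\mathfrak o[[G_x]]$.

The next lemma is the linearity principle of [Ba, Mo]. We include a proof.

**Lemma 3.1.** *If $I\ne0$, then $V(I)$ lies in a finite union of hyperplanes.*

*Proof.* If $m=1$, then $V(I)$ is empty. Assume $m\geq2$ and choose $0\ne f\in I$. After dividing by a power of $p$ and reducing, we may assume that $\mathfrak o=\mathbb F_p$ and $I=(f)$.

Suppose the lemma fails. We can then choose inductively surjections $\phi_1,\phi_2,\ldots:G\to\mathbb Z_p$ that kill $f$, any $m$ of which are linearly independent. Each $g\neq1$ in $G$ is killed by only finitely many $\phi_j$.

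After passing to a subsequence, there is a basis $\gamma_1,\dots,\gamma_m$ of $G$ such that all $\phi_j(\gamma_i)$ are nonzero and
$$v_p(\phi_j(\gamma_{i+1}))-v_p(\phi_j(\gamma_i))\longrightarrow\infty\qquad(1\le i<m).\tag{3.1}$$
To see this, pass to a subsequence converging to a surjection $\phi$, and choose $\gamma_1$ with $\phi(\gamma_1)=1$. For $g\in\ker\phi$ we have $v_p(\phi_j(g))-v_p(\phi_j(\gamma_1))\to\infty$. Now restrict the $\phi_j$ to $\ker\phi$, rescale them to be surjective, and repeat. Rescaling does not change differences of valuations.

Write $f=\sum_\beta c_\beta\prod_i(\gamma_i-1)^{\beta_i}$. Under $\phi_j$, the element $\gamma_i-1$ maps to $(1+u)^{\phi_j(\gamma_i)}-1\in\mathbb F_p[[u]]$, which has order $w_i=p^{v_p(\phi_j(\gamma_i))}$.

Let $\alpha$ be the lexicographically least exponent with $c_\alpha\neq0$, comparing last coordinates first. Let $\beta\neq\alpha$ have $c_\beta\ne0$, and let $l$ be the largest index with $\beta_l\ne\alpha_l$. Then $\beta_l>\alpha_l$, so
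$$\sum_i(\beta_i-\alpha_i)w_i\ \ge\ w_l-\sum_{i<l}\alpha_iw_i .$$
By (3.1), the right side is positive for large $j$, uniformly in $\beta$. The image of $f$ then has a unique term of least order, so it is nonzero. This is a contradiction. ∎

**Proposition 3.2.** *Let $\mathcal N$ be a finitely generated $\mathfrak o[[G]]$-module. There are finitely many linear subspaces $U_i\subset\mathbb P$ such that, for every nonempty linear subspace $U$, the module $\mathcal N\otimes_{\mathfrak o[[G]]}\mathfrak o[[G_U]]$ fails to be $\mathfrak o[[G_U]]$-torsion if and only if $U\subset U_i$ for some $i$.*

*Proof.* Every set $V(I)$ is a finite union of linear subspaces. This is clear if $I=0$. Otherwise apply Lemma 3.1, and use induction on $m$ for the image of $I$ on each hyperplane.

Let $I$ be the zeroth Fitting ideal of $\mathcal N$, and write $V(I)=\bigcup U_i$. Fitting ideals commute with base change, so the module in question fails to be torsion exactly when $I$ maps to zero in $\mathfrak o[[G_U]]$. A projective space over $\mathbb Q_p$ is not a finite union of proper subspaces. By Lemma 3.1 for $G_U$, the vanishing of the image of $I$ is therefore equivalent to $U\subset V(I)$, and hence to $U\subset U_i$ for some $i$. ∎

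**Proof of Theorem A.** Apply Proposition 3.2 to $\mathcal N=Z(\widetilde F,A[p^\infty])^\vee$. By Lemma 2.1(a), its base change to $\mathbb Z_p[[\operatorname{Gal}(L/F)]]$ is $Z(L,A[p^\infty])^\vee$. Now use Lemma 2.2. ∎

## 4. The construction

Call a pair $(K,S)$ *admissible* if:

* $K$ is a number field containing $\mu_{2p}$;
* $S=P\sqcup T$ is a finite set of finite primes, where $P$ is the set of all primes above $p$ and $T\ne\emptyset$;
* the class number of $\mathcal O_{K,S}$ is prime to $p$.

This section proves the following theorem.

**Theorem 4.1.** *Let $(F_0,S)$ be admissible, let $s=|S|$, and let $d\ge1$. Suppose $p^n\ge2s(s+d+2)$. There are a $p$-extension $F'/F_0$ of degree $p^{n+1}$, a finite set $\Sigma$ of primes of $F'$ containing those above $S$, and a $\mathbb Z_p^d$-extension $\mathcal L/F'$ such that*
$$\dim_{\mathbb F_p}Z_\Sigma(\mathcal L)\le s-1 .$$

### 4.1. Kummer theory

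Let $(K,S)$ be admissible. Fix a primitive $p$-th root of unity and use it to identify $K^\times/K^{\times p}$ with $H^1(K,\mathbb F_p)$. We write this group additively and regard its elements also as characters. Put
$$E=\mathcal O_{K,S}^\times/p,\qquad V_v=K_v^\times/K_v^{\times p},\qquad V=\bigoplus_{v\in S}V_v,$$
and write $x_v$ for the image of $x$ in $V_v$. We have $\dim V_v=2$ for $v\in T$, and $\dim V_v=[K_v:\mathbb Q_p]+2$ for $v\in P$.

The Hilbert symbol $(x,y)_v\in\mathbb F_p$ is the local invariant of $x\cup y$. It is nondegenerate, and it is alternating because $-1$ is a $p$-th power in $K$. For $v\nmid p$ it vanishes on pairs of units. The sum of these symbols over $S$ makes $V$ a symplectic space. We use three standard facts.

**(K1)** *$E$ embeds in $V$ as an isotropic subspace.*

An element of the kernel defines an unramified extension of degree dividing $p$ in which $S$ splits, and such an extension is trivial. Isotropy is Hilbert reciprocity.

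**(K2)** *For every $x\in V$ there are infinitely many primes $\mathfrak q\notin S$ such that $\mathfrak q\mathcal O_{K,S}$ has a generator $\pi$ with image $x$ in $V$.*

We call such a $\pi$ a *prime element*. To find one, choose $\alpha\in K^\times$ with image $x$, and let $\mathfrak a$ be the prime-to-$S$ part of $(\alpha)$. Let $\mathfrak m$ be a product of high powers of the primes in $S$. The ray class of $\mathfrak a$ modulo $\mathfrak m$ contains infinitely many primes $\mathfrak q=\beta\mathfrak a$ with $\beta\equiv1\bmod^\times\mathfrak m$. Take $\pi=\alpha\beta$.

**(K3)** *Let $\pi_1,\dots,\pi_l$ be prime elements for distinct primes $\mathfrak q_1,\dots,\mathfrak q_l$, and let $\Sigma=S\cup\{\mathfrak q_1,\dots,\mathfrak q_l\}$. Then*
$$H^1(\operatorname{Gal}(K_\Sigma/K),\mathbb F_p)=\mathcal O_{K,\Sigma}^\times/p=E\oplus\mathbb F_p\pi_1\oplus\dots\oplus\mathbb F_p\pi_l .$$

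This is Kummer theory, since the class number of $\mathcal O_{K,\Sigma}$ is prime to $p$.

We also need a standard piece of symplectic linear algebra.

**Lemma 4.2.** *There are Lagrangian subspaces $B_v\subset V_v$, for $v\in S$, such that $B=\bigoplus_vB_v$ satisfies $B\cap E=0$.*

*Proof.* Choose isotropic subspaces $B_v$ with $B\cap E=0$ and $\dim B$ maximal. Suppose some $B_v$ is not Lagrangian. Then there are $x,y\in V_v$ orthogonal to $B_v$ with $(x,y)_v\ne0$. Either vector can be added to $B_v$ to give a larger isotropic subspace. By maximality, $x+b$ and $y+b'$ lie in $E$ for some $b,b'\in B$. By (K1), $0=(x+b,y+b')=(x,y)_v$, a contradiction. ∎

### 4.2. Increasing the local degrees

**Lemma 4.3.** *If $(K,S)$ is admissible, there is a cyclic extension $K'/K$ of degree $p$ with local degree $p$ at every $v\in S$, such that $K'$ together with the primes above $S$ is admissible.*

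*Proof.* Take $B_v$ as in Lemma 4.2. By (K2), choose a prime element $\pi$ with $\pi_v\in B_v\setminus\{0\}$ for all $v\in S$. Then $K'=K(\sqrt[p]{\pi})$ has the required local degrees.

Suppose $p$ divides the $S$-class number of $K'$. The $p$-group $\operatorname{Gal}(K'/K)$ fixes a nonzero $\mathbb F_p$-valued character of the $S$-class group. This gives an unramified extension $K''/K'$ of degree $p$, Galois over $K$, in which the primes above $S$ split.

A decomposition group at $v\in S$ in $\operatorname{Gal}(K''/K)$ has order $p$ and differs from $\operatorname{Gal}(K''/K')$. Hence $\operatorname{Gal}(K''/K)\cong(\mathbb Z/p)^2$. By (K3), $K''=K(\sqrt[p]\pi,\sqrt[p]e)$ for some $0\ne e\in E$. The local degree of $K''/K$ at each $v\in S$ is $p$, so $e_v\in\mathbb F_p\pi_v\subset B_v$. This contradicts $B\cap E=0$. ∎

### 4.3. An extension in which $Z$ does not grow

**Proposition 4.4.** *Let $(K,S)$ be admissible, with $s=|S|$ and $t=|T|$. Let $r\geq1$ be prime to $p$, and suppose $[K_v:\mathbb Q_p]\ge2t(r+1)$ for all $v\in P$. Then there are a finite set $\Sigma\supset S$ and fields $K\subset F'\subset K^\sharp\subset K_\Sigma$ such that:*

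(i) *$\operatorname{Gal}(K^\sharp/K)\cong(\mathbb Z/p)^r$ and $[F':K]=p$;*

(ii) *$K^\sharp/F'$ is unramified outside $p$;*

(iii) *$Z_\Sigma(K^\sharp)=Z_\Sigma(K)$, and this space has dimension at most $s-1$.*

*Proof.* **Step 1: choice of the fields.** Take $B_v$ as in Lemma 4.2. For $w\in T$, let $b_w$ span the line $B_w$. Put
$$J=\{e\in E: e_v\in B_v\ \text{for all }v\in P\},\qquad E_0=\{e\in E:e_v=0\ \text{for all }v\in P\}.$$
Since $B\cap E=0$, the space $J$ embeds in $\bigoplus_{w\in T}V_w/B_w$. Thus $\dim E_0\le\dim J\le t$.

For $v\in P$, let $B_v'$ be a complement in $B_v$ to the image of $J$. The hypothesis on local degrees gives $\dim B'_v\ge rt$. By construction,
$$e\in E,\quad e_v\in B'_v\ \text{for all }v\in P\quad\Longrightarrow\quad e\in E_0.\tag{4.1}$$

By (K2), choose prime elements $\pi_{i,w}$, for $1\le i\le r$ and $w\in T$, belonging to distinct primes $\mathfrak q_{i,w}$, such that:

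* for each $v\in P$, the $rt$ elements $(\pi_{i,w})_v$ lie in $B_v'$ and are linearly independent;
* $(\pi_{i,w})_w=b_w$, and $(\pi_{i,w})_{w'}=0$ for $w'\in T\setminus\{w\}$.

Let $\Sigma$ consist of $S$ and all the $\mathfrak q_{i,w}$, and put $\mathcal G=\operatorname{Gal}(K_\Sigma/K)$. Define
$$a_i=\sum_{w\in T}\pi_{i,w}\in H^1(\mathcal G,\mathbb F_p).$$
Let $K^\sharp$ be the field cut out by $a_1,\dots,a_r$, and $F'$ the field cut out by $a=a_1+\dots+a_r$. The $a_i$ are linearly independent, which gives (i).

At $\mathfrak q_{i,w}$, both $K^\sharp/K$ and $F'/K$ have ramification index $p$. At $w\in T$ we have $(a_i)_w=b_w$ for all $i$, and $a_w=rb_w\neq0$, so $K^\sharp$ and $F'$ have the same completions there. This proves (ii).

**Step 2: local conditions at $p$.** We claim the following.

> (∗) Let $x\in H^1(\mathcal G,\mathbb F_p)$. Suppose that for each $v\in P$ there are $c_i(v)\in\mathbb F_p$ with $x_v=\sum_ic_i(v)(a_i)_v$. Then $c_i=c_i(v)$ is independent of $v$, and $x-\sum_ic_ia_i\in E_0$.

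By (K3), write $x=e+\sum n_{i,w}\pi_{i,w}$ with $e\in E$. Then $e_v\in B_v'$ for all $v\in P$, so $e\in E_0$ by (4.1). Comparing coefficients at $v$ gives $n_{i,w}=c_i(v)$ for all $i,w,v$. This proves (∗).

Taking all $c_i(v)=0$ shows that $R'_\Sigma(K,\mathbb F_p)=E_0$. By (2.1),
$$\dim Z_\Sigma(K)\le|P|-1+t=s-1 .$$

**Step 3: cup products.** We claim the following.

> (∗∗) If $\psi_1,\dots,\psi_r\in E_0$ and $\sum_i\psi_i\cup a_i=0$ in $H^2(\mathcal G,\mathbb F_p)$, then every $\psi_i$ is zero.

Localize the relation at $\mathfrak q=\mathfrak q_{i,w}$. All the $\psi_j$, and all the chosen prime elements except $\pi_{i,w}$, are units at $\mathfrak q$. Hence $(\psi_i,\pi_{i,w})_{\mathfrak q}=0$.

Now consider the other local symbols of the pair $(\psi_i,\pi_{i,w})$. They vanish outside $S\cup\{\mathfrak q\}$, where both entries are units. They vanish on $P$, where $\psi_i$ is trivial, and on $T\setminus\{w\}$, where $\pi_{i,w}$ is trivial. Hilbert reciprocity therefore gives $((\psi_i)_w,b_w)_w=0$. Since $B_w$ is Lagrangian, $(\psi_i)_w\in B_w$. This holds for all $w\in T$, so $\psi_i\in B\cap E=0$.

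**Step 4: $Z$ does not grow.** Suppose $Z(K^\sharp)\ne Z(K)$. The $p$-group $\operatorname{Gal}(K^\sharp/K)$ fixes a nonzero vector of $Z(K^\sharp)/Z(K)$. Let $z\in Z(K^\sharp)$ represent it. The map $g\mapsto gz-z$ is a cocycle of $\operatorname{Gal}(K^\sharp/K)$ with values in the trivial module $Z(K)$, hence a homomorphism. So there are $z_i\in Z(K)$ with
$$gz-z=\sum_ia_i(g)z_i\qquad(g\in\mathcal G).$$

Lift $z$ and the $z_i$ to functions $f,f_i:\Omega\to\mathbb F_p$. Then
$$gf_i=f_i+\psi_i(g),\qquad gf=f+\sum_ia_i(g)f_i+\kappa(g),\tag{4.2}$$
where $\psi_i\in R'_\Sigma(K,\mathbb F_p)=E_0$ and $\kappa:\mathcal G\to\mathbb F_p$ is continuous. Comparing $(gh)f$ with $g(hf)$ gives
$$\kappa(gh)=\kappa(g)+\kappa(h)+\sum_i\psi_i(g)a_i(h).$$
Thus $\sum_i\psi_i\cup a_i$ is a coboundary, and all $\psi_i$ vanish by (∗∗). It follows that $\kappa$ is a homomorphism and that each $f_i$ is $\mathcal G$-invariant. So $f_i(\omega)$ depends only on the prime $v\in P$ below $\omega$; write it as $f_i(v)$.

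Let $g$ lie in the decomposition group of a place $\omega\mid v$. Then $(gf)(\omega)=f(\omega)$, so (4.2) gives $\kappa(g)=-\sum_if_i(v)a_i(g)$. In other words,
$$\kappa_v=-\sum_if_i(v)(a_i)_v\qquad(v\in P).$$
By (∗), each $f_i$ is constant. Hence all $z_i$ are zero and $z\in Z(K)$, a contradiction. This proves (iii). ∎

### 4.4. Proof of Theorem 4.1

Apply Lemma 4.3 $n$ times. This gives a $p$-extension $K/F_0$ of degree $p^n$ that has exactly $s$ primes above $S$ and is admissible with respect to them. Moreover, $[K_v:\mathbb Q_p]\ge p^n$ for all $v\mid p$.

Choose $r\in\{s+d,\,s+d+1\}$ prime to $p$. Since $p^n\geq 2s(r+1)$, Proposition 4.4 applies and gives $\Sigma$, $F'$ and $K^\sharp$. We have $Z(K)=Z(F')=Z(K^\sharp)$.

Let $P'$ be the set of primes of $F'$ above $p$, and put $Q=\operatorname{Gal}(F'_{P'}/F')$. Let $r_2$ be the number of complex places of $F'$, and let $\rho$ be the $p$-rank of its $P'$-class group. Kummer theory and the unit theorem give
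$$\dim\operatorname{Hom}(Q,\mathbb F_p)=r_2+|P'|+\rho .$$
The $\mathbb F_p$-valued characters of the $P'$-class group lie in $R'_\Sigma(F',\mathbb F_p)$. Hence, by (2.1),
$$|P'|-1+\rho\le\dim Z(F')\le s-1 .$$
By class field theory, $\operatorname{Hom}(Q,\mathbb Z_p)$ has rank at least $r_2+1$, and its reduction modulo $p$ embeds in $\operatorname{Hom}(Q,\mathbb F_p)$. So the characters that lift to $\mathbb Z_p$ form a subspace of $\operatorname{Hom}(Q,\mathbb F_p)$ of codimension at most $s-1$.

By Proposition 4.4(ii), the characters of $\operatorname{Gal}(K^\sharp/F')$ form a subspace of $\operatorname{Hom}(Q,\mathbb F_p)$. It has dimension $r-1\ge s-1+d$, so it contains $d$ linearly independent characters that lift. Their lifts define a surjection $Q\to\mathbb Z_p^d$. Let $\mathcal L/F'$ be the corresponding extension, with group $\Gamma$. The fixed field $\mathcal L_1$ of $\Gamma^p$ lies in $K^\sharp$, so $Z(\mathcal L_1)=Z(F')$.

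Suppose $Z(\mathcal L)\ne Z(F')$. The pro-$p$ group $\Gamma$ fixes a nonzero vector of the discrete module $Z(\mathcal L)/Z(F')$. Let $z$ represent it. Then $g\mapsto gz-z$ is a homomorphism from $\Gamma$ to the $\mathbb F_p$-vector space $Z(F')$, so it vanishes on $\Gamma^p$. Thus $z\in Z(\mathcal L_1)=Z(F')$, a contradiction.

Hence $Z(\mathcal L)=Z(F')$, which has dimension at most $s-1$. ∎

## 5. Proofs of Theorems B and C

**Lemma 5.1.** *Let $\mathcal L/k$ be a $\mathbb Z_p^d$-extension with $Z_\Sigma(\mathcal L)$ finite. There are finitely many multiple $\mathbb Z_p$-extensions $M_i/k$, each of codimension at least $d$, such that $Z_\Sigma(L)$ is finite for every $\mathbb Z_p$-extension $L/k$ lying in no $M_i$.*

*Proof.* Apply Proposition 3.2 with $\mathfrak o=\mathbb F_p$ to $Z(\widetilde k)^\vee$, which is finitely generated by Lemma 2.1(c). A finitely generated $\mathbb F_p[[\mathbb Z_p]]$-module is torsion if and only if it is finite. We obtain finitely many $M_i$ such that, for a $\mathbb Z_p$-extension $L$, the group $Z(L)$ is infinite exactly when $L$ lies in some $M_i$.

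For $L\subset\mathcal L$, the group $Z(L)\subset Z(\mathcal L)$ is finite. So the linear subspace attached to $M_i$ is disjoint from the one attached to $\mathcal L$. It therefore has codimension at least $d$. ∎

We also use the following observation. Let $H\subset G\cong\mathbb Z_p^m$ with $G/H\cong\mathbb Z_p^d$, and let $\mathcal N$ be a $\mathbb Z_p[[G]]$-module. Then
$$\mathcal N\text{ finitely generated over }\mathbb Z_p[[H]]\quad\Longrightarrow\quad\operatorname{ht}\operatorname{Ann}\mathcal N\ge d.\tag{5.1}$$
Indeed, $\mathbb Z_p[[G]]/\operatorname{Ann}\mathcal N$ embeds in $\operatorname{End}_{\mathbb Z_p[[H]]}(\mathcal N)$. It is thus finite over $\mathbb Z_p[[H]]$, and has Krull dimension at most $m-d+1$.

### Proof of Theorem B

Choose $S$ as described after the statement of the theorem, so that $(F_0,S)$ is admissible. Take $F'$, $\Sigma$ and $\mathcal L$ from Theorem 4.1. The least possible $n$ gives the stated degree bound. Take the $M_i$ from Lemma 5.1.

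The Galois action on $A[p]$ is trivial over $F'$, so $Z(L,A[p])=Z(L)\otimes A[p]$ for $L\supset F'$. Lemma 2.1 and the noetherianity of Iwasawa algebras then give:

> (†) Let $F'\subset L\subset N\subset F'_\Sigma$, with $H=\operatorname{Gal}(N/L)$ a pro-$p$ $p$-adic Lie group. If $Z(L)$ is finite, then $Y(A/N)$ is finitely generated over $\mathbb Z_p[[H]]$.

**(1)** Apply (†) with $N=L$.

**(2)** Each $M_iF'^{\rm cyc}$ has codimension at least $d-1\geq1$, so it is a proper subfield of $\widetilde{F'}$. If $L\subset L_\infty$ is a non-cyclotomic $\mathbb Z_p$-extension, then $L_\infty=LF'^{\rm cyc}$. Hence $L$ lies in no $M_i$, and (1) applies.

**(3)** Apply (†) with $L=\mathcal L$, and then (5.1).

**(4)** By (†), $Y(A/N)$ is finitely generated over $\mathbb Z_p[[H]]$, where $H=\operatorname{Gal}(N/\mathcal L)$. Put $G=\operatorname{Gal}(N/F')$, and choose a closed normal subgroup $H'\supset H$ with $G/H'\cong\mathbb Z_p$.

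Since $d\geq2$, the group $H'/H$ is infinite. So $\mathbb Z_p[[H']]$ is not finitely generated over the noetherian ring $\mathbb Z_p[[H]]$, and it cannot embed in $Y(A/N)$. Thus $Y(A/N)$ is finitely generated and torsion over $\mathbb Z_p[[H']]$.

We now apply Venjakob's criterion ([Ve]; see also [HS, Lemma 3.1]). For a torsion-free pro-$p$ $p$-adic Lie group $G$ with $G/H'\cong\mathbb Z_p$, it says that a $\mathbb Z_p[[G]]$-module that is finitely generated over $\mathbb Z_p[[H']]$ is pseudo-null if and only if it is $\mathbb Z_p[[H']]$-torsion. This proves (4).

**(5)** Let $\Sigma_1$ consist of $\Sigma$ and the primes ramified in $F''/F'$. The $\mathbb Z_p$-extensions in which a given finite prime splits completely form a linear subspace, which is proper because it omits $F'^{\rm cyc}$. We can therefore choose a $\mathbb Z_p$-extension $L/F'$ that lies in no $M_i$ and has finitely many places above $\Sigma_1$.

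For each such place $w\nmid p$, the group $H^1(L_w,\mathbb F_p)$ is finite. A class in $R'_{\Sigma_1}(L,\mathbb F_p)$ that is trivial at all these places lies in the finite group $R'_\Sigma(L,\mathbb F_p)$. By (2.1), $Z_{\Sigma_1}(L)$ is finite.

Lemma 2.1(a) and (c), applied to the Galois closure of $LF''/L$, show that $Z_{\Sigma_1}(LF'')$ is finite. Apply Lemma 5.1 to the $\mathbb Z_p$-extension $LF''/F''$, and argue as in (1). Finally, $F_0/F$ is Galois, so the Galois closure of $F'/F$ is a $p$-extension of $F'$. ∎

### Proof of Theorem C

Put $F_0=F(\mu_{2p})$ and choose $S$ with $(F_0,S)$ admissible. Take $F'$, $\Sigma$ and $\mathcal L$ from Theorem 4.1.

Let $L\subset N$ be multiple $\mathbb Z_p$-extensions of $F'$ with $Z(L)$ finite, and put $H=\operatorname{Gal}(N/L)$. We show that $X(N)$ is finitely generated over $\mathbb Z_p[[H]]$.

Let $D\subset X(N)$ be the closed subgroup generated by the decomposition groups of the places above $p$. These groups are procyclic, since the extension is unramified. By (2.1), $L$ has finitely many places above $p$, so $H$ permutes these groups with finitely many orbits. Hence $D$ is finitely generated over $\mathbb Z_p[[H]]$.

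The dual of $X(N)/D$ is contained in $R'(N,\mathbb Q_p/\mathbb Z_p)$. So $X(N)/D$ is a subquotient of $Z(N,\mathbb Q_p/\mathbb Z_p)^\vee$, which is finitely generated over $\mathbb Z_p[[H]]$ by Lemma 2.1(c). This proves the assertion.

Taking $L=\mathcal L$ and $N=\widetilde{F'}$, and using (5.1), gives the bound on the height. Taking $N=L$ to be a $\mathbb Z_p$-extension outside the $M_i$ of Lemma 5.1 shows that $X(L)$ is finitely generated over $\mathbb Z_p$, that is, $\mu=0$. ∎

### Modular forms and Hida families

Let $(\mathcal O,\mathfrak m)$ be a complete noetherian local ring with finite residue field of characteristic $p$. Let $W$ be a discrete cofinitely generated $\mathcal O$-module with a continuous linear action of the absolute Galois group of $F$, unramified outside a finite set $S_0$ containing the primes above $p$. Define its fine Selmer group using $S_0$.

Take $F_0=F(W[\mathfrak m],\mu_{2p})$, and let $S$ contain the primes above $S_0$. The proof of Lemma 2.1(c) gives
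$$Z(L,W)[\mathfrak m]=Z(L)\otimes_{\mathbb F_p}W[\mathfrak m]\qquad(L\supset F').$$
By Nakayama's lemma, the dual fine Selmer group of $W$ over $L$ is finitely generated over $\mathcal O$ whenever $Z(L)$ is finite. So parts (1), (2) and (5) of Theorem B hold for $W$, with finite generation over $\mathcal O$ in place of $\mathbb Z_p$.

In particular, Conjectures Y$_f$ and $\mathcal Y$ of [L2], for modular forms and Hida families, hold over a suitable $F'$ for all $\mathbb Z_p$-extensions outside finitely many subspaces of codimension at least $d$.
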